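\documentclass[12pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs,cite,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\sym}[1]{\langle #1\rangle}

\title{Strong Coupling Expansion of Lattice Adjoint QCD$_2$\\ for Any Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strong coupling vacua of the staggered lattice Hamiltonian for Adjoint QCD$_2$ for every compact, simple, simply-connected gauge group $G$. In each universe they correspond to the points of a coset of the root lattice that are nearest to half the Weyl vector. For $\SU(N_c)$ this proves the energies and degeneracies conjectured by Dempsey, Pufu, S\o gaard and Klebanov. The vacua belong to a family of $2^{\rk G}$ stable flux patterns. For each pattern we obtain the effective Hamiltonian through second order from the root system alone, without Clebsch-Gordan coefficients or $6j$-symbols. The first-order term is a gapped Majorana chain, and the second-order term is a constant given by a sum over positive roots. These formulas reproduce the known $\SU(3)$ and $\SU(4)$ coefficients. We also show that any fixed higher order can be computed at a cost polynomial in $\dim G$. As applications, we give results for $\SU(5)$ and $G_2$, show that the expansion about the $\SU(N_c)$ ground state has no 't~Hooft limit, and find the fermion masses above the dimerized pattern through third order for all $G$.
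\end{abstract}

\tableofcontents

\section{Introduction}

Two-dimensional Yang-Mills theory with gauge group $G$, coupled to one adjoint Majorana fermion, is known as Adjoint QCD$_2$~\cite{DK}. In an orthonormal basis of the Lie algebra the action reads
\begin{equation}
S=\int d^2x\left(-\frac1{4g^2}F^A_{\mu\nu}F^{A\mu\nu}+\frac i2\bar\psi^A\gamma^\mu(D_\mu\psi)^A-\frac m2\bar\psi^A\psi^A\right).
\end{equation}
At $m=0$ the theory is gapped~\cite{Kutasov,BDK}, screens fundamental charges~\cite{GKMS}, and has $2^{\rk G}$ degenerate vacua~\cite{KORS,smallcircle}. For $G=\SU(N_c)$, lightcone calculations give a gap that is nearly independent of $N_c$ in units of $g\sqrt{N_c}$~\cite{finiteN}.

A lattice Hamiltonian for the theory was proposed in~\cite{lattice1}. Dempsey, Pufu, S\o gaard and Klebanov~\cite{lattice2} extended it to general $G$ and wrote its matrix elements and its strong coupling expansion in terms of $6j$-symbols. They evaluated the expansion through second order for $\SU(3)$ and $\SU(4)$, and they conjectured the form of the strong coupling vacua for all $N_c$. The model has since been studied with infinite matrix product states~\cite{mps,vacua} and with a lattice bootstrap~\cite{bootstrap}. Ref.~\cite{vacua} conjectures a decay rule that selects the strong coupling states connected to the continuum vacua, and it derives strong coupling expansions for several specific theories, including $\SU(4)$ Adjoint QCD$_2$.

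These expansions proceed one group at a time. The obstacle is that each site carries a representation of dimension $2^{(\dim G-\rk G)/2}$, which is $1024$ for $\SU(5)$ and $2^{120}$ for $E_8$, and its Clebsch-Gordan coefficients have to be constructed. Formulas exist for the $\SU(N_c)$ $6j$-symbols needed in color decompositions with quark and gluon lines~\cite{KPS}, but those needed here couple two link representations to this large representation.

In this paper we carry out the expansion for all $G$ at once. We classify the strong coupling vacua, proving the conjecture of~\cite{lattice2}. Our main result is the effective Hamiltonian \eqref{eq:heff}, which holds for each of $2^{\rk G}$ stable flux patterns and involves only sums over positive roots. For $\SU(N_c)$ the summands are explicit products. The method replaces each tensor operator by its expectation value in a highest-weight state, an idea due to Berezin~\cite{Berezin}, and computes these values by a recursion of the type introduced by Perelomov and Popov~\cite{PP}. The new ingredient is the identity \eqref{eq:siteidentity}, which performs the trace over the large on-site representation exactly.

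Section~\ref{sec:model} sets up the model and the operator calculus. Section~\ref{sec:sc} contains the classification of vacua and the perturbation theory. In Section~\ref{sec:examples} we treat $\SU(N_c)$, some groups of low rank, the large-$N_c$ limit and the dimerized pattern. We conclude in Section~\ref{sec:discussion}. The longer group theory arguments are given in the appendices.

\section{Lattice model}\label{sec:model}

We take $G$ compact, simple and simply connected, with rank $r$, dimension $d$ and dual Coxeter number $h$. Its complexified Lie algebra $\fg$ has an orthonormal Hermitian basis $T^A$, and we identify the real Cartan subalgebra $\ft$ with its dual. Long roots have unit length. The irreducible representation $V_\mu$ has highest-weight vector $v_\mu$, dimension $d_\mu$ and Casimir $C_2(\mu)=(\mu,\mu+2\rho)$, where $\rho$ is the Weyl vector. In this normalization $C_2(\mathrm{adj})=h$ and $|\rho|^2=hd/24$.

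The simple roots are $\alpha_i$, the fundamental weights are $\omega_i$, and $\mu_i=(\mu,\alpha_i^\vee)$ are the Dynkin labels. We use unit root vectors with $e_\alpha^\dagger=e_{-\alpha}$, $[e_\alpha,e_{-\alpha}]=\alpha$ and real structure constants. The conjugate of $\mu$ is $\mu^*=-w_0\mu$, where $w_0$ is the longest Weyl group element. We write $\mu\ge\nu$ if $\mu-\nu$ is a sum of positive roots. On dominant weights, $C_2$ is strictly increasing in this order. Finally, we define integers $c_i$ by
\begin{equation}
2\rho=\sum_i c_i\alpha_i\,.
\end{equation}

\subsection{Gauge-invariant Hilbert space}

Consider a periodic chain with spacing $a$ and an even number $N\ge4$ of sites. The Hamiltonian of~\cite{lattice1,lattice2} is $H=H_0+V$, where
\begin{equation}
H_0=\frac{g^2a}2\sum_nL^A_nL^A_n\,,\qquad V=\sum_nV_n\,,\qquad V_n=-\frac i2t_n\,\chi^A_nU^{AB}_n\chi^B_{n+1}\,.
\end{equation}
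Here $\{\chi^A_n,\chi^B_{n'}\}=\delta^{AB}\delta_{nn'}$. The hopping $t_n$ equals $t_+=a^{-1}+m$ on even links and $t_-=a^{-1}-m$ on odd links. We expand in $x=1/(ga)^2$ at fixed $ma$ and $N$. Since $V$ is bounded and $H_0$ has discrete spectrum, this is ordinary degenerate perturbation theory.

Each link carries $L^2(G)=\bigoplus_\mu V_\mu\otimes\overline{V_\mu}$. The two factors belong to its two ends, and we label the link by the representation at its left end. The operator $L^AL^A$ equals $C_2(\mu)$. The Clebsch-Gordan series for a product of matrix elements gives
\begin{equation}\label{eq:U}
U^{AB}\big|_{V_\mu\otimes\overline{V_\mu}}=\sum_{\mu',\tau}\sqrt{\frac{d_\mu}{d_{\mu'}}}\;\tau^A\otimes\bar\tau^B\,.
\end{equation}
The sum runs over a basis of intertwiners $\tau:\fg\otimes V_\mu\to V_{\mu'}$, with components $\tau^A=\tau(T^A\otimes\cdot)$ normalized by $\tau^A\tau'^{A\dagger}=\delta_{\tau\tau'}$. There is at most one intertwiner $\tau_\alpha$ for $\mu'=\mu+\alpha$ with $\alpha$ a root. The only other possibility is $\mu'=\mu$, whose multiplicity is the number of nonzero Dynkin labels of $\mu$~\cite{PRV}. We write $\Pi_\alpha$ and $\Pi_0$ for the corresponding projectors on $\fg\otimes V_\mu$, with $\Pi_\alpha=0$ if $V_{\mu+\alpha}$ does not occur.

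The fermionic Hilbert space is $V_\rho^{\otimes N}\otimes\cK$, where $\cK$ is gauge invariant and has dimension $2^{Nr/2}$~\cite{Kostant97,lattice2}. The Gauss law requires $V_\rho$ and the two link ends at each site to form a singlet.

\subsection{Symbols and fermion operators}\label{sec:symbols}

The \emph{symbol} of a tensor operator $Z^{A_1\cdots A_j}$ on $V_\mu$ is the weight-zero tensor $\langle v_\mu|Z^{A_1\cdots A_j}|v_\mu\rangle$. We will use three properties.
\begin{enumerate}
\item[(i)] The symbol determines the operator, because the product of a highest and a lowest weight vector generates $V_\mu\otimes\overline{V_\mu}$.
\item[(ii)] Let $Z$ and $Z'$ act on $V_\mu$ and $V_\nu$. The projection of $Z\otimes Z'$ to the subspace $V_{\mu+\nu}$, which is generated by $v_\mu\otimes v_\nu$, has the product of their symbols as its symbol.
\item[(iii)] The symbol of the transpose $Z^T$ on $\overline{V_\mu}$ is $w_0$ applied to the symbol of $Z$, because $\bar v_\mu$ is a lowest weight vector.
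\end{enumerate}

Choose the intertwiners $\tau_l:\fg\otimes V_\mu\to V_\mu$ to have Hermitian components, and let $u_l\in\ft$ be their symbols. If $\mu_i=0$, then $v_\mu$ is a singlet of the subalgebra $\su(2)_i$ attached to $\alpha_i$, so $(u_l,\alpha_i)=0$. By (i) and the multiplicity quoted above, the $u_l$ form a basis of $\mathrm{span}\{\omega_i:\mu_i\ne0\}$. This span is therefore the range of the positive semidefinite matrix
\begin{equation}\label{eq:Bdef}
B_\mu=\sum_lu_l\otimes u_l=\langle v_\mu|\Pi_0|v_\mu\rangle\big|_\ft\,.
\end{equation}

On $V_\rho$, every $u\in\ft$ is the symbol of a unique adjoint operator $C^A(u)$. Identify $\cK$ with the fermionic states of weight $\rho$ at every site. For $u\in\ft$, the operator $\sqrt2\,u^A\chi^A_n$ preserves this subspace, and we call its restriction $\lambda_n(u)$. Let $C_j$ and $\lambda_{n,j}$ refer to an orthonormal basis of $\ft$. Then
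\begin{equation}\label{eq:chi}
\chi^A_n=\frac1{\sqrt2}\sum_{j=1}^rC^A_{n,j}\lambda_{n,j}\,,\qquad\{\lambda_{n,j},\lambda_{n',j'}\}=2\delta_{nn'}\delta_{jj'}\,.
\end{equation}
Indeed, $\chi_n^A$ commutes with the charges at the other sites, so its matrix elements between states of $\cK$ are adjoint operators on the $n$th factor $V_\rho$. The two sides of \eqref{eq:chi} have the same symbols. This factorization was checked for several groups in~\cite{lattice2}. In general it is a form of Kostant's $\rho$-decomposition~\cite{Kostant97}.

Schur's lemma lets us define a positive matrix $\Lambda$ by $C^A(u)C^A(u')=(u,\Lambda u')$, so that $B_\rho=\Lambda^{-1}$. We show in Appendix~\ref{app:site} that
\begin{equation}\label{eq:Lambda}
\Lambda^2u=u+4\sum_ic_i\,(\alpha_i^\vee,u)\,\alpha_i\,.
\end{equation}
In particular, $\Lambda$ commutes with $w_0$ and $\Lambda\rho=3\rho$. The sum in \eqref{eq:Lambda} is the Casimir of the principal $\su(2)$ of the Langlands dual algebra, acting on its Cartan subalgebra. The spins that occur are the exponents $q_1=1,q_2,\ldots,q_r$ of $G$~\cite{Kostant59}, so $\Lambda$ has eigenvalues $2q_j+1$. Equation \eqref{eq:Lambda} can also be deduced from Kostant's Clifford algebra conjecture, which is now a theorem~\cite{Bazlov,Joseph,AM}.

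\section{Strong coupling expansion}\label{sec:sc}

\subsection{Strong coupling vacua}\label{sec:vacua}

Call a pair $(\mu,\nu)$ \emph{allowed} if $V_\mu\otimes V_\nu\otimes V_\rho$ contains a singlet. An allowed pair defines a flux pattern with $\mu$ on the even links and $\nu^*$ on the odd links. Its universe $p$ is the class of $\mu$ modulo the root lattice. Call the pair \emph{stable} if neither entry can be replaced by one with smaller Casimir while the pair remains allowed. This is a kinematic condition in the spirit of the decay rule of~\cite{vacua}.

We claim that \emph{the stable pairs are exactly the $2^r$ pairs with $\mu+\nu=\rho$}, namely
\begin{equation}\label{eq:stable}
\mu=\sum_{i\in I}\omega_i\,,\qquad\nu=\sum_{i\notin I}\omega_i\,,\qquad I\subset\{1,\ldots,r\}\,.
\end{equation}
Let $[\xi]$ be the dominant Weyl conjugate of a weight $\xi$. By a theorem of Parthasarathy, Ranga Rao and Varadarajan~\cite{PRV}, $V_\rho\otimes V_{\nu^*}$ contains $V_{[\rho-\nu]}$, and every constituent has highest weight $\ge[\rho-\nu]$. So a pair is stable if and only if $\mu=[\rho-\nu]$ and $\nu=[\rho-\mu]$. The pairs \eqref{eq:stable} satisfy this. Conversely, adding $|\mu|^2=|\rho-\nu|^2$ and $|\nu|^2=|\rho-\mu|^2$ gives $(\rho,\mu+\nu-\rho)=0$. An allowed pair has $\mu+\nu\ge\rho$, so $\mu+\nu=\rho$.

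Now consider an arbitrary configuration of links. Write $H_0$ as a sum over sites, assigning half the energy of each link to each end. The lowest possible site energy in a universe is attained at all sites by a two-periodic pattern, so every ground state attains it at every site. Each site then carries a stable pair, and $\mu+\nu=\rho$ forces the configuration to be two-periodic. With $L=Na$, the energy of the pattern \eqref{eq:stable} is
\begin{equation}\label{eq:E0}
\frac{E^{(0)}}{g^2L}=\frac{C_2(\mu)+C_2(\nu)}4=\frac{5hd}{192}+\frac12\left|\mu-\frac\rho2\right|^2.
\end{equation}
Let $\mu$ minimize $|\mu-\rho/2|$ among all weights of class $p$, dominant or not. Comparing with $\mu\pm\alpha_i$ gives $|\mu_i-\frac12|\le1$, so $\mu$ has the form \eqref{eq:stable}. Therefore \emph{the ground state patterns in universe $p$ are exactly those for which $\mu$ is a weight of class $p$ nearest to $\rho/2$}. The singlet at each site is unique, so each pattern contributes one copy of $\cK$.

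For $\SU(N_c)$, write $\mu$ as an integer vector $(b_1,\ldots,b_{N_c})$ with sum $p$, and set $\eta_k=2b_k-(N_c-k)$. Then $|\mu-\rho/2|^2=\frac18\sum_k(\eta_k-\bar\eta)^2$, where $\bar\eta$ is the mean. Adding a root transfers two units between two entries of $\eta$, so at a minimum no two entries differ by more than 2. Since the entries alternate in parity, those of one parity all equal some integer $c$, and the other $M\in\{\lfloor N_c/2\rfloor,\lceil N_c/2\rceil\}$ entries equal $c\pm1$. If $j$ of them equal $c+1$, then
\begin{equation}
N_c\,c+2j-M=2p-\tfrac12N_c(N_c-1)\,.
\end{equation}
This fixes the entries up to order: the ranges of the left side for consecutive $c$ meet only at their endpoints, where they describe the same vector. For even $N_c$ it gives $j\equiv p$ modulo $N_c/2$, and for odd $N_c$ it gives $2j-M\equiv2p$ modulo $N_c$. The ground state energy and degeneracy are thus
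\begin{equation}
\frac{E^{(0)}}{g^2L}=\frac{5N_c(N_c^2-1)}{192}+\frac M{16}-\frac{(2j-M)^2}{16N_c}\,,\qquad N_0=2^{N(N_c-1)/2}\binom Mj\,.
\end{equation}
Written out case by case, these are the formulas conjectured in Section 3.1 of~\cite{lattice2}.

\subsection{Perturbation theory}\label{sec:pt}

We first define the data that enter the answer. Fix a stable pair $(\mu,\nu)$. For positive roots $\alpha$ and $\beta$, let
\begin{equation}
\Delta_\alpha=(\alpha,2\mu+2\rho+\alpha)\,,\qquad P_{\alpha\beta}=\|\Pi_\alpha(e_\beta\otimes v_\mu)\|^2\,.
\end{equation}
Thus $\Delta_\alpha=C_2(\mu+\alpha)-C_2(\mu)$, and $P_{\alpha\beta}$ vanishes unless $\alpha\ge\beta$. In Appendix~\ref{app:rec} we derive
\begin{equation}\label{eq:rec}
(\Delta_\alpha-\Delta_\beta)P_{\alpha\beta}=2\sum_{\gamma>0}\|[e_\gamma,e_\beta]\|^2P_{\alpha,\beta+\gamma}\,,\qquad\sum_{\alpha\ge\beta}P_{\alpha\beta}=1\,.
\end{equation}
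Here $2\|[e_\gamma,e_\beta]\|^2=|\gamma|^2n_+(n_-+1)$ if the root string runs from $\beta-n_-\gamma$ to $\beta+n_+\gamma$. If $\alpha>\beta$ but $\Delta_\alpha\le\Delta_\beta$, then $\mu+\beta$ is not a weight of $V_{\mu+\alpha}$ and $P_{\alpha\beta}=0$. Hence \eqref{eq:rec} determines all the $P_{\alpha\beta}$, in order of decreasing height of $\beta$, in $O(d^3)$ rational operations. The same appendix gives
\begin{equation}\label{eq:B}
B_\mu=1-2\sum_{\alpha,\beta>0}\frac{P_{\alpha\beta}}{\Delta_\alpha}\,\beta\otimes\beta\,.
\end{equation}
Set $c_\beta=c_i$ for $\beta=\alpha_i$, and $c_\beta=0$ for the other positive roots. We define
\begin{equation}\label{eq:DS}
D_\mu=\frac12\Lambda B_\mu\Lambda\,,\qquad
z_\alpha=\frac2{\Delta_\alpha}\sum_{\beta>0}(4c_\beta-1)(\nu,\beta)P_{\alpha\beta}\,,\qquad
S_\mu=\sum_{\substack{\alpha>0\\z_\alpha\ne0}}\frac{d_\mu}{d_{\mu+\alpha}}\frac{z_\alpha^2}{\Delta_\alpha}\,,
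\end{equation}
and obtain $D_\nu$ and $S_\nu$ by exchanging $\mu$ and $\nu$.

Our main result is that \emph{for every $G$ and every stable pattern, the effective Hamiltonian on $\cK$ is}
\begin{equation}\label{eq:heff}
\begin{split}
H_{\rm eff}&=E^{(0)}+H^{(1)}-\frac N{4g^2a}\left(t_+^2S_\mu+t_-^2S_\nu\right)+O(g^2a\,x^3)\,,\\
H^{(1)}&=-\frac i2\sum_{n\text{ even}}\left(t_+\,\lambda_n^TD_\mu\lambda_{n+1}+t_-\,\lambda_{n+1}^TD_\nu\lambda_{n+2}\right).
\end{split}
\end{equation}
In this formula the Majorana fermions on the even sites have been rotated by $w_0$.

To prove it, let $\cP$ project onto the states of the pattern. Since $\mu$ is the least weight allowed next to $\nu$, and vice versa, a link can drop below its initial representation only after both neighbors have changed. So two applications of $V$ reach no state of energy $E^{(0)}$ outside the pattern.

The link ends carry $V_\mu$ and $V_\nu$ at even sites, and their conjugates at odd sites. The singlet $|s\rangle$ at a site pairs $V_\rho\subset V_\mu\otimes V_\nu$ with the fermionic $V_\rho$. For operators on these two spaces,
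\begin{equation}\label{eq:singlet}
\langle s|Z\otimes Z'|s\rangle=\frac1{d_\rho}\Tr\left(Z^TZ'\right).
\end{equation}
Let $\tau^A$ be an adjoint operator with symbol $u$ on either link end. By (ii) it projects to $C^A(u)$, and by (iii) the transpose of this is $C^A(w_0u)$. Using \eqref{eq:chi}, we get
\begin{equation}
\langle s|\chi^A_n\tau^A|s\rangle=\frac1{\sqrt2}\lambda_n(\Lambda w_0u)\,.
\end{equation}
The operator $\bar\tau_l=\tau_l^T$ has symbol $w_0u_l$. On an even link, \eqref{eq:U} therefore gives
\begin{equation}
\cP\,\chi^A_nU^{AB}_n\chi^B_{n+1}\,\cP=\frac12\sum_l\lambda_n(\Lambda w_0u_l)\,\lambda_{n+1}(\Lambda u_l)\,.
\end{equation}
On an odd link, $V_\nu$ is at the right end, so the factor $w_0$ again falls on the even site. Absorbing it there and using \eqref{eq:Bdef} gives $H^{(1)}$.

At second order, one link changes from $\mu$ to $\mu+\alpha$ and back. By \eqref{eq:U}, the transition operator is $-\frac i2t_n\sqrt{d_\mu/d_{\mu+\alpha}}$ times a product of one operator at each end. We show in Appendix~\ref{app:site} that
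\begin{equation}\label{eq:znorm}
\langle s|(\chi^A\tau^A_\alpha)^\dagger(\chi^B\tau^B_\alpha)|s\rangle=z_\alpha\,\bm1_\cK
\end{equation}
for $\alpha>0$, and that the left side vanishes for $\alpha<0$. The other end carries the conjugate representations and gives the same number, because \eqref{eq:DS} is invariant under $-w_0$. The energy denominator is $g^2a\Delta_\alpha/2$. Each even link thus contributes $-t_+^2S_\mu/(2g^2a)$, and likewise each odd link contributes $-t_-^2S_\nu/(2g^2a)$. This proves \eqref{eq:heff}.

\subsection{The Majorana chain}

After a Fourier transform, the single-particle energies $\epsilon_j(k)$ of $H^{(1)}$ are the singular values of
\begin{equation}
\mathsf M(k)=t_+D_\mu-t_-e^{ik}D_\nu\,,\qquad k\in\frac{4\pi}N\mathbb Z\,,
\end{equation}
and its ground state energy is $-\frac12\sum_{j,k}\epsilon_j(k)$. The second-order term in \eqref{eq:heff} is a constant, so it does not change the excitation energies. At $m=0$, taking $N\to\infty$ in each coefficient gives
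\begin{equation}\label{eq:energy}
\frac E{g^2L}=\frac{C_2(\mu)+C_2(\nu)}4-\frac x{8\pi}\int_0^{2\pi}dk\,\tr\left|D_\mu-e^{ik}D_\nu\right|-\frac{S_\mu+S_\nu}4x^2+\cdots,
\end{equation}
where $\tr|\cdot|$ is the sum of the singular values. The first correction to the condensate $\langle\tr\bar\psi\psi\rangle=L^{-1}\partial_mE$ is $(S_\nu-S_\mu)\,x/(2a)$.

The ranges of $B_\mu$ and $B_\nu$ are spanned by complementary sets of fundamental weights. Hence, when $\Lambda^{-1}\mathsf M\Lambda^{-1}$ is expanded in the tensors $\omega_i\otimes\omega_j$, it consists of two blocks. They are $t_+$ and $-t_-e^{ik}$ times fixed positive definite matrices, so
\begin{equation}
\det\mathsf M(k)=\kappa_I\,t_+^{|I|}\left(-t_-e^{ik}\right)^{r-|I|},\qquad\kappa_I>0\,.
\end{equation}
\emph{The chain is therefore gapped for every $G$ and $I$ whenever $|m|\ne a^{-1}$, and its winding number is $r-|I|$.} Up to a sign independent of $I$, the fermion parity of its ground state is the sign of $\prod_k\det\mathsf M(k)$. For $|m|<a^{-1}$ this is $(-1)^{r-|I|}$, so half of the $2^r$ patterns have a bosonic lowest state and half have a fermionic one.

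\subsection{Higher orders}

Every term of order $k$ within a stable pattern is a combination of operators
\begin{equation}\label{eq:general}
\cP\,V_{n_k}f_{k-1}(H_0)V_{n_{k-1}}\cdots f_1(H_0)V_{n_1}\cP\,,
\end{equation}
where each $f_s(H_0)$ is a spectral projector or a power of the reduced resolvent. Two different ground state patterns differ on every link, so they do not mix for $k<N$. In Appendix~\ref{app:higher} we reduce \eqref{eq:general} to linear algebra on $\fg^{\otimes k}$. \emph{At fixed $k$, each such operator can be computed in a number of arithmetic operations polynomial in $\dim G$.} The space $V_\rho$, whose dimension is exponential in $\dim G$, is never constructed.

\section{Results for specific gauge groups}\label{sec:examples}

\subsection{$\SU(N_c)$}

Label the positive roots by pairs $(ij)$ with $i<j$, and choose numbers $\ell_i$ with $\ell_i-\ell_{i+1}=\mu_i+1$. Then $\Delta_{(ij)}=\ell_i-\ell_j+1$ and $c_k=k(N_c-k)$. For $i\le k<l\le j$, the solution of \eqref{eq:rec} is $P_{(ij)(kl)}=F_{ik}\widetilde F_{jl}$, where
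\begin{equation}
F_{ik}=\frac{\prod_{s<k}(\ell_i-\ell_s+1)}{\prod_{s\le k,\,s\ne i}(\ell_i-\ell_s)}\,,\qquad
\widetilde F_{jl}=\frac{\prod_{s>l}(\ell_s-\ell_j+1)}{\prod_{s\ge l,\,s\ne j}(\ell_s-\ell_j)}\,.
\end{equation}
To check this, note that a telescoping sum gives $(\ell_i-\ell_k)F_{ik}=\sum_{i\le k'<k}F_{ik'}$. Summing the residues of $\prod_{s<k}(\zeta-\ell_s+1)/\prod_{s\le k}(\zeta-\ell_s)$ gives $\sum_{i\le k}F_{ik}=1$. These identities and their mirror images for $\widetilde F$ imply both equations in \eqref{eq:rec}. For any $N_c$ and any stable pattern we thus have
\begin{equation}\label{eq:zSUN}
z_{(ij)}=\frac1{\ell_i-\ell_j+1}\sum_{i\le k<l\le j}\big[4k(N_c-k)\delta_{l,k+1}-1\big](\nu_k+\cdots+\nu_{l-1})\,F_{ik}\widetilde F_{jl}\,.
\end{equation}

\subsection{Groups of low rank}

For small groups the formulas can be evaluated by hand. Take $\SU(3)$ with $\mu=\omega_1$ and $\nu=\omega_2$, so that $\ell=(3,1,0)$. Then $P_{(13)(13)}=1$ and $P_{(13)(23)}=P_{(23)(23)}=\frac12$, which gives
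\begin{equation}
z_{(23)}=\frac74\,,\qquad z_{(13)}=\frac58\,,\qquad S_{\bm3}=\frac36\cdot\frac{(7/4)^2}2+\frac3{15}\cdot\frac{(5/8)^2}4=\frac{201}{256}\,.
\end{equation}
Further cases are listed in Table~\ref{tab}. Each row obeys the sum rule $\tr D_\mu+\sum_\alpha z_\alpha=d/2$ of Appendix~\ref{app:site}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lllcc}
\toprule
$G$ & $V_\mu$ & $V_{\mu+\alpha}$ and $z_\alpha$ & $\tr D_\mu$ & $S_\mu$\\
\midrule
$\SU(3)$ & $\bm3$ & $\bm6:\frac74$,\quad $\bm{15}:\frac58$ & $\frac{13}8$ & $\frac{201}{256}$\\
$\SU(4)$ & $\bm{15}$ & $\bm{20'}:\frac{15}8$,\quad $\bm{45},\overline{\bm{45}}:\frac{13}{16}$,\quad $\bm{84}:\frac7{24}$ & $\frac{89}{24}$ & $\frac{19781}{13824}$\\
 & $\bm6$ & $\bm{10},\overline{\bm{10}}:\frac{11}6$,\quad $\bm{64}:\frac{32}{15}$ & $\frac{17}{10}$ & $\frac{1051}{500}$\\
 & $\bm4$ & $\bm{20}:4$,\quad $\bm{36}:\frac95$ & $\frac{17}{10}$ & $\frac{427}{375}$\\
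 & $\bm{20}$ & $\bm{36}:\frac{33}{16}$,\quad $\bm{60}:\frac9{16}$,\quad $\bm{140}:\frac7{16}$ & $\frac{71}{16}$ & $\frac{3725}{3072}$\\
$\SU(5)$ & $\bm{24}$ & $\bm{75}:\frac{11}3$,\quad $\bm{126},\overline{\bm{126}}:\frac{19}{10}$,\quad $\bm{200}:\frac67$ & $\frac{386}{105}$ & $\frac{1993102}{1157625}$\\
 & $\bm{75}$ & $\bm{126},\overline{\bm{126}}:\frac94$,\quad $\bm{175'},\overline{\bm{175}}{}':\frac{13}{24}$,\quad $\bm{1024}:\frac{32}{21}$ & $\frac{137}{28}$ & $\frac{136127}{43904}$\\
$G_2$ & $\bm7$ & $\bm{27}:\frac{99}{28}$,\quad $\bm{64}:\frac{12}7$ & $\frac74$ & $\frac{819}{640}$\\
 & $\bm{14}$ & $\bm{27}:\frac{117}{32}$,\quad $\bm{77}:\frac{11}8$,\quad $\bm{77'}:\frac{11}{32}$ & $\frac{13}8$ & $\frac{4027}{384}$\\
\bottomrule
\end{tabular}
\caption{Link data for some ground state patterns. Bars are shown only where both conjugates occur. The highest weight of the $\bm{77'}$ is twice that of the adjoint.}
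\label{tab}
\end{table}

The $\SU(3)$ and $\SU(4)$ rows can be compared with~\cite{lattice2}, where the expansion was computed from explicit Clebsch-Gordan coefficients. We find
\begin{equation}
\frac{2S_{\bm3}}4=\frac{201}{512}\,,\qquad\frac{S_{\bm{15}}+S_{\bm6}}4=\frac{6104881}{6912000}\,,\qquad\frac{S_{\bm4}+S_{\bm{20}}}4=\frac{902873}{1536000}\,,
\end{equation}
in exact agreement with the second-order energies given there. The condensate coefficients $\frac12(S_{\bm6}-S_{\bm{15}})=\frac{1159631}{3456000}$ and $\frac12(S_{\bm{20}}-S_{\bm4})=\frac{9459}{256000}$ agree as well.

For $G_2$, the ground states alternate between $\bm7$ and $\bm{14}$. On a fundamental representation the only adjoint operator is the generator, so $B_{\omega_i}=\omega_i\otimes\omega_i/C_2(\omega_i)$ and both matrices $D$ have rank one. By \eqref{eq:Lambda}, the squared cosine of the angle between $\Lambda\omega_1$ and $\Lambda\omega_2$ is $1/364$. Using $(\epsilon_1+\epsilon_2)^2=\tr\mathsf M^\dagger\mathsf M+2|\det\mathsf M|$ in \eqref{eq:energy}, we obtain
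\begin{equation}
\frac{E^{G_2}}{g^2L}=\frac32-\frac x{64\pi}\int_0^{2\pi}dk\,\sqrt{728-\cos k}-\frac{353}{120}x^2+\cdots.
\end{equation}

\subsection{Large $N_c$}

Take $N_c=2n$ and $m=0$. By Section~\ref{sec:vacua}, the ground state in the $p=0$ universe has the representation $\mu=(0,1,0,\ldots,1,0)$ on one of the two sublattices. For the simple root $\alpha_i$ with $i=2s-1$, the sum \eqref{eq:zSUN} has one term:
\begin{equation}
z_{\alpha_i}=\frac{4i(N_c-i)-1}2\,\varphi_{s-1}\varphi_{n-s}\,,\qquad\varphi_s=\prod_{b=1}^s\frac{3b-2}{3b}\sim\frac{s^{-2/3}}{\Gamma(1/3)}\,.
\end{equation}
For $n/4\le s\le3n/4$ this is of order $N_c^{2/3}$. We also have $\Delta_{\alpha_i}=2$, and the Weyl dimension formula gives
\begin{equation}
\frac{d_{\mu+\alpha_i}}{d_\mu}=3\prod_{k\ne i,i+1}\left(1-\frac2{(\ell_i-\ell_k)(\ell_{i+1}-\ell_k)}\right)\le3\,.
\end{equation}
All terms in $S_\mu$ and $S_\nu$ are positive, so
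\begin{equation}
S_\mu+S_\nu\ge\frac16\sum_{i\text{ odd}}z_{\alpha_i}^2\ge\text{const}\times N_c^{7/3}\,.
\end{equation}
In the 't~Hooft limit $x$ is proportional to $N_c$, and the magnitude of the second-order energy per site grows at least as $N_c^{10/3}/a$. The exact energy shift per site is at most $\|V_n\|=d/(4a)$, which is of order $N_c^2/a$. \emph{The expansion about the lattice ground state therefore has no term-by-term 't~Hooft limit.} Its second-order term exceeds the bound on the exact shift once $x\gg N_c^{-1/3}$.

\subsection{The dimerized pattern}

The stable pattern $(\mu,\nu)=(\rho,0)$ has singlets on all odd links. It is a ground state pattern for $\SU(2)$ and for the $p=0$ universe of $\SU(3)$, although not in general. For any $G$ we have $D_\rho=\Lambda/2$, $D_0=0$, $S_\rho=0$ and $S_0=d/(4h)$. Let $E_*=g^2ah/2$ and $\hat\rho=\rho/|\rho|$. In Appendix~\ref{app:dimer} we find that the next term in \eqref{eq:heff} is
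\begin{equation}\label{eq:H3}
H^{(3)}=-\frac{t_-^2}{4E_*^2}H^{(1)}-\frac{3i\,t_-^3}{32E_*^2}\sum_{n\text{ odd}}\lambda_n(\hat\rho)\,\lambda_{n+1}(\hat\rho)\,.
\end{equation}
There is one fermion band for each exponent of $G$. At $m=0$, with $y=x/h$, the band minima and the condensate are
\begin{equation}\label{eq:masses}
\begin{split}
M_j&=\frac{2q_j+1}{2a}\left[1-\left(1+\tfrac12\delta_{j1}\right)y^2+O(y^3)\right],\\
\langle\tr\bar\psi\psi\rangle&=-\frac d{8a}\left[1-y+y^2+O(y^3)\right].
\end{split}
\end{equation}
The displayed terms have 't~Hooft scaling. To this order, the lightest mass depends on the group only through $g^2h$.

Following the treatment of $\SU(2)$ in~\cite{lattice1}, one can estimate the continuum mass by a Pad\'e approximant. Replacing $1-\frac32y^2$ by $(1+6y^2)^{-1/4}$ and sending $y\to\infty$ gives $M_1^2\approx5.77\,g^2h/(2\pi)$ for every $G$. This last step is a heuristic extrapolation. The lightcone value for $\SU(N_c)$ is about $5.7\,g^2N_c/(2\pi)$~\cite{finiteN}.

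\section{Discussion}\label{sec:discussion}

We have classified the strong coupling vacua of lattice Adjoint QCD$_2$ and expressed their effective Hamiltonians through the root system of $G$. For $E_8$, the second-order calculation becomes a triangular recursion on 120 positive roots. The number of stable patterns equals the number of continuum vacua for every $G$, which supports the picture of~\cite{vacua}. We have not shown that the two sets of states are adiabatically connected.

Our error estimates hold at fixed $N$. The gap of the first-order chain is a natural starting point for bounds that are uniform in the volume. Our formulas also cover only processes that begin and end in a stable pattern, and tensor network calculations at weak coupling need matrix elements far from these patterns. Finally, it would be useful to apply Appendix~\ref{app:higher} to the dimerized pattern. This would locate the first order at which $M_1$ depends on $G$ other than through $g^2h$, and might explain the weak $N_c$ dependence found in~\cite{finiteN}.

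\appendix

\section{Group theory calculations}

For an invariant operator $X$ on $\fg^{\otimes j}\otimes V_\mu$, we write $\sym X=\langle v_\mu|X|v_\mu\rangle$. This is a weight-preserving operator on $\fg^{\otimes j}$.

\subsection{Recursion for symbols}\label{app:rec}

Let a superscript $(s)$ denote the action on the first $s$ adjoint factors. The operator $\cC_s=C_2^{(s)}+2T^{A(s)}\otimes T^A$ is the Casimir of these factors together with $V_\mu$, minus $C_2(\mu)$. For $\gamma>0$ we have $\langle v_\mu|e_{-\gamma}=0$ and $e_\gamma v_\mu=0$. Invariance of $X$ then gives $\langle v_\mu|e_\gamma X|v_\mu\rangle=-[e^{(j)}_\gamma,\sym X]$, and so
\begin{equation}\label{eq:PP}
\sym{\cC_sX}=\left(C_2^{(s)}+2\mu^{(s)}\right)\sym X-2\sum_{\gamma>0}e^{(s)}_{-\gamma}\left[e^{(j)}_\gamma,\sym X\right].
\end{equation}
Now take $j=s=1$. On vectors of weight $\beta$, the adjoint Casimir is $(\beta,\beta+2\rho)+2\sum_{\gamma>0}e_{-\gamma}e_\gamma$. Let $\Delta$ act on these vectors as $(\beta,2\mu+2\rho+\beta)$. Then
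\begin{equation}\label{eq:PP1}
\sym{\cC X}=\Delta\sym X+2\sum_{\gamma>0}e_{-\gamma}\sym Xe_\gamma\,.
\end{equation}
Set $X=\Pi_\alpha$, so that $\cC X=\Delta_\alpha X$. The expectation value of \eqref{eq:PP1} in $e_\beta$ is the first equation of \eqref{eq:rec}, and the second is completeness of the projectors. The restriction to $\ft$ reads $\Delta_\alpha\sym{\Pi_\alpha}|_\ft=2\sum_{\beta>0}P_{\alpha\beta}\,\beta\otimes\beta$. Only $\Pi_0$ and the $\Pi_\alpha$ with $\alpha>0$ act nontrivially on $\ft\otimes v_\mu$, so \eqref{eq:B} follows from \eqref{eq:Bdef}.

\subsection{The trace over a site}\label{app:site}

Let $\hat C(u)=T^A\otimes C^A(u)$ be the intertwiner $V_\rho\to\fg\otimes V_\rho$ with symbol $u$. For an invariant operator $X$ on $\fg\otimes V_\rho$, Schur's lemma defines the numbers
\begin{equation}
\Gamma_{jk}(X)=\hat C_j^\dagger X\hat C_k=\frac1{d_\rho}\Tr\left(X^{AB}C^B_kC^A_j\right),\qquad\phi(X)=\frac12\sum_j\Gamma_{jj}(X)\,.
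\end{equation}
Let $K$ be the operator on the right side of \eqref{eq:Lambda}. Define $\Xi$ on $\fg$ by
\begin{equation}
\Xi\,e_\beta=(1-4c_\beta)e_\beta\,,\qquad\Xi\,e_{-\beta}=0\quad(\beta>0)\,,\qquad\Xi|_\ft=\tfrac12K\,,
\end{equation}
and set $\phi'(X)=\Tr_\fg(\Xi\sym X)$. We will prove that \emph{for every invariant $X$,}
\begin{equation}\label{eq:siteidentity}
\phi(X)=\Tr_\fg\big(\Xi\,\sym X\big)\,.
\end{equation}

\emph{Null operators.} Let $\vec J$ generate $\su(2)_i$. Suppose $\Theta$ equals $3J_3^2-\vec J^{\,2}$ on an $\su(2)_i$-invariant subspace of $\fg$ and vanishes on its orthogonal complement. Then $\Theta$ has spin 2 under $\su(2)_i$. If $\mu_i\le1$, the operator $|v_\mu\rangle\langle v_\mu|$ contains only spins 0 and 1. The tensor product of the two then contains no singlet, so for every invariant $X$ on $\fg\otimes V_\mu$,
\begin{equation}\label{eq:null}
\Tr_\fg\big(\Theta\sym X\big)=0\,.
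\end{equation}

\emph{The functional $\phi'$ annihilates $\Pi_\alpha$.} By \eqref{eq:PP1} with $\mu=\rho$, we have $\phi'(\cC X)=\Tr_\fg(Y\sym X)$, where
\begin{equation}
Y=\Delta\,\Xi+2\sum_{\gamma>0}e_\gamma\,\Xi\,e_{-\gamma}\,.
\end{equation}
This operator vanishes on $\ft$ and on the negative root vectors. On $e_\beta$ with $\beta>0$, its eigenvalue is
\begin{equation}\label{eq:Y}
Y_\beta=\big(4(\rho,\beta)+|\beta|^2\big)(1-4c_\beta)+(\beta,K\beta)+2\sum_{\gamma+\delta=\beta}\|[e_\gamma,e_\delta]\|^2(1-4c_\delta)\,,
\end{equation}
where the sum runs over ordered pairs of positive roots. To simplify it, take the trace of $[e_\beta,e_{-\beta}]$ over the positive root vectors:
\begin{equation}
2(\rho,\beta)=\sum_{\gamma>0}\left(\|[e_{-\beta},e_\gamma]\|^2-\|[e_\beta,e_\gamma]\|^2\right)=|\beta|^2+\sum_{\gamma+\delta=\beta}\|[e_\gamma,e_\delta]\|^2\,.
\end{equation}
In the second step, the terms in which $\gamma-\beta$ is a positive root have canceled against the subtracted terms. Hence the terms of \eqref{eq:Y} without a factor $c_i$ add up to $8(\rho,\beta)=4\sum_ic_i(\alpha_i,\beta)$.

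Let $e_\beta$ have spin $J$ and magnetic number $J_3$ under $\su(2)_i$. Then $(\alpha_i,\beta)=|\alpha_i|^2J_3$. For $\beta\ne\alpha_i$, the term $\delta=\alpha_i$ in \eqref{eq:Y} has
$\|[e_{\beta-\alpha_i},e_{\alpha_i}]\|^2=\frac12|\alpha_i|^2[J(J+1)-J_3(J_3-1)]$. The coefficient of $c_i|\alpha_i|^2$ in $Y_\beta$ is therefore
\begin{equation}
4J_3+8J_3^2-4\big[J(J+1)-J_3(J_3-1)\big]=4\big[3J_3^2-J(J+1)\big]\,.
\end{equation}
For $\beta=\alpha_i$ the coefficient is instead $4+8-12=0$. The $e_\beta$ with $\beta>0$ and $\beta\ne\alpha_i$ span an $\su(2)_i$-invariant subspace. So $Y$ is a combination of the operators $\Theta$ in \eqref{eq:null}, and $\phi'(\cC X)=0$. Since $\Delta_\alpha\ne0$ whenever $\Pi_\alpha\ne0$, it follows that $\phi'(\Pi_\alpha)=0$ for every root $\alpha$.

\emph{The remaining block.} The functional $\phi$ also annihilates the $\Pi_\alpha$. The invariant operators are spanned by these projectors and by the operators $X=\hat C(u)\hat C(u')^\dagger$. For the latter, $\sym X$ vanishes on positive root vectors and equals $u\otimes u'$ on $\ft$. Thus
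\begin{equation}\label{eq:block}
\phi(X)=\tfrac12(u,\Lambda^2u')\,,\qquad\phi'(X)=\tfrac12(u,Ku')\,.
\end{equation}
It follows that $\phi-\phi'=\sum_{jk}\sigma_{jk}\Gamma_{jk}$, with the real symmetric matrix $\sigma=\frac12(1-\Lambda^{-1}K\Lambda^{-1})$.

Next consider any invariant $X$ with $X^{AB}=X^{BA}$. Tracing the Clifford relation of \eqref{eq:chi} over $\cK$ gives $\sum_j\{C^A_j,C^B_j\}=2\delta^{AB}$, and hence $\phi(X)=\frac12\Tr_\fg\sym X$. Transposition in the basis $T^A$ exchanges the root spaces of $\beta$ and $-\beta$. Therefore
\begin{equation}
\Xi+\Xi^T=1-4\sum_ic_i\Theta_i\,,
\end{equation}
where $\Theta_i$ is $3J_3^2-\vec J^{\,2}$ on the triplet spanned by $e_{\pm\alpha_i}$ and $\alpha_i$. By \eqref{eq:null}, $\phi'(X)=\frac12\Tr_\fg\sym X$ as well. Apply this to $X^{AB}=\sum_{jk}\sigma_{jk}\{C^A_j,C^B_k\}$:
\begin{equation}
0=(\phi-\phi')(X)=\frac1{2d_\rho}\Tr\left(X^{AB}X^{AB}\right).
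\end{equation}
Each $X^{AB}$ is Hermitian, so $X=0$. But $\sym X|_\ft=2\sigma$, so $\sigma=0$. This proves \eqref{eq:siteidentity}, and \eqref{eq:block} then proves \eqref{eq:Lambda}.

\emph{Proof of \eqref{eq:znorm}.} Let $(\mu,\nu)$ be stable. Let $X_\alpha$ be the projection of $\Pi_\alpha\otimes1$ from $\fg\otimes V_\mu\otimes V_\nu$ to $\fg\otimes V_\rho$, so that $\sym{X_\alpha}=\sym{\Pi_\alpha}$. By \eqref{eq:chi} and \eqref{eq:singlet}, the left side of \eqref{eq:znorm} is $\frac12\sum_{jk}\Gamma_{jk}(X_\alpha)\lambda_j\lambda_k$, with the $\lambda_j$ rotated by $w_0$.

The Hermitian matrix $\Gamma(X_\alpha)$ is real. To see this, use the antiunitary involutions that fix the root vectors, $\ft$ and the highest-weight vectors, and that commute with the action of every $e_\gamma$. They commute with $X_\alpha$. By (i), they also commute with each $\hat C_j$. So $\Gamma(X_\alpha)$ is symmetric, and the left side of \eqref{eq:znorm} is the number $\phi(X_\alpha)=\Tr_\fg(\Xi\sym{\Pi_\alpha})$.

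Finally, apply \eqref{eq:PP1} on $V_\mu$. Replacing $\rho$ by $\mu=\rho-\nu$ shifts $\Delta$ by $-2(\nu,\beta)$ on vectors of weight $\beta$. The contribution of $Y$ still vanishes, because all $\mu_i\le1$. Thus
\begin{equation}
\Delta_\alpha\,\phi(X_\alpha)=-2\sum_{\beta>0}(\nu,\beta)(1-4c_\beta)\,\|\Pi_\alpha(e_\beta\otimes v_\mu)\|^2\,.
\end{equation}
This gives $\phi(X_\alpha)=z_\alpha$ for $\alpha>0$ and $\phi(X_\alpha)=0$ for $\alpha<0$. Equation \eqref{eq:siteidentity} also gives $\phi(X_0)=\tr D_\mu$. Since $\phi(1)=d/2$, we obtain the sum rule $\tr D_\mu+\sum_\alpha z_\alpha=d/2$.

\subsection{Products of link operators}\label{app:higher}

Expand each $f_s(H_0)$ in \eqref{eq:general} in spectral projectors of the link Casimirs. After $s$ steps a link has Casimir $C_2(\mu+\xi)$, where $\xi$ is a weight of $\fg^{\otimes s}$. At fixed $k$ the number of terms is therefore polynomial in $d$.

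Consider a link that is acted on $j$ times. Iterating \eqref{eq:U} gives $\sum Z\otimes\bar Z$, where $Z^{A_1\cdots A_j}=\tau_j^{A_j}\cdots\tau_1^{A_1}$. The sum runs over chains of intertwiners that have the prescribed Casimirs and return to $V_\mu$, so the dimension factors cancel. Regard $Z$ as a map $\fg^{\otimes j}\otimes V_\mu\to V_\mu$, and let $\Pi$ be the product of the prescribed spectral projectors of $\cC_1,\ldots,\cC_j$. Then $\sum Z^\dagger Z$ agrees with $\Pi$ on vectors of weight $\mu$, because $V_\mu$ is the only irreducible representation with Casimir $C_2(\mu)$ that contains this weight. The symbol of $\sum Z\otimes\bar Z$ is thus the weight-zero block of $\sym\Pi$, with the factor $w_0$ from (iii) at the right end. Lagrange interpolation writes each projector as a polynomial in $\cC_s$ of degree at most $d^s$. So $\sym\Pi$ follows from $\sym1=1$ by repeated use of \eqref{eq:PP}.

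At a site, property (ii) gives the symbol of the two link operators projected to $V_\rho$. By \eqref{eq:singlet}, this operator must be paired with a product of $j\le k$ fermions. The symbol of that product is a polynomial in the $\lambda_{n,j}$ given by Wick's theorem, since the positive-root components of $\chi_n$ annihilate $\cK$.

It remains to compute the pairing. Let $Z_l$ be a basis of $j$-index tensor operators on $V_\rho$, orthonormal for $d_\rho^{-1}\Tr(Z^\dagger Z')$ with all indices contracted. Let $\zeta_l$ be their symbols, which are independent by (i). Operators with symbols $\zeta$ and $\zeta'$ then have inner product $\zeta^\dagger\mathcal B^{-1}\zeta'$, where $\mathcal B=\sum_l\zeta_l\zeta_l^\dagger$ is inverted on its range. Up to transposition, $\mathcal B$ is the weight-zero block of the symbol of the projector onto $\cC_j=0$ in $\fg^{\otimes j}\otimes V_\rho$. It too follows from \eqref{eq:PP}. All of these steps use matrices of size at most $d^k$, and at most $2k$ sites are involved.

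\section{Third order in the dimerized pattern}\label{app:dimer}

An even link must carry $V_\rho$ as long as either neighbor is a singlet. Lowering it to $\rho-\alpha$ takes three steps and changes the total Casimir by $2h-4(\rho,\alpha)+|\alpha|^2$. This is positive, because $(\rho,\alpha)\le(h-1)/2$. So no other state of energy $E^{(0)}$ is reached through third order. With $R$ the inverse of $H_0-E^{(0)}$ away from its kernel,
\begin{equation}\label{eq:third}
H^{(3)}=\cP VRVRV\cP-\tfrac12\left\{\cP VR^2V\cP,\cP V\cP\right\}.
\end{equation}
In the first term, the outer factors of $V$ must excite the same odd link $n$ to the adjoint, so $R=1/E_*$. The middle factor acts on an even link or on link $n$.

Suppose it acts on an even link $n'$. We use $\int dU\,U^{AB}U^{CD}=\delta^{AC}\delta^{BD}/d$. If $n'$ is not adjacent to $n$, the average of $V_nV_{n'}V_n$ is $\frac{d}{16}t_-^2V_{n'}$, which cancels against the second term of \eqref{eq:third}. If $n'$ is adjacent, then $\chi^AV_{n'}\chi^A=(\frac d2-1)V_{n'}$ at the shared site, which leaves $-\frac18t_-^2V_{n'}$. Every even link has two odd neighbors, and this gives the first term of \eqref{eq:H3}.

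Suppose instead that all three factors act on link $n$. The only invariant tensor with a nonzero contraction with $\chi^A\chi^B\chi^C$ is $f^{ABC}$, and $f^{ABC}f^{ABC}=hd$. Therefore
\begin{equation}
\int dU_n\,V_n^3=-\frac{i\,t_-^3}{8hd}\left(f^{ABC}\chi^A_n\chi^B_n\chi^C_n\right)\left(f^{DEF}\chi^D_{n+1}\chi^E_{n+1}\chi^F_{n+1}\right).
\end{equation}
The charge $Q^A=-\frac i2f^{ABC}\chi^B\chi^C$ equals $C^A(\rho)$. By \eqref{eq:chi} and $\Lambda\rho=3\rho$,
\begin{equation}
f^{ABC}\chi^A\chi^B\chi^C=2i\,\chi^AQ^A=3\sqrt2\,i\,\lambda(\rho)\,.
\end{equation}
Using $|\rho|^2=hd/24$, the average is $\frac{3i}{32}t_-^3\lambda_n(\hat\rho)\lambda_{n+1}(\hat\rho)$. The rotation by $w_0$ on the even site reverses its sign, which gives the second term of \eqref{eq:H3}.

Through third order, the hopping matrix at $m=0$ is thus
\begin{equation}
a\,\mathsf M(k)=\tfrac12(1-y^2)\Lambda-\tfrac34y^2e^{ik}\,\hat\rho\otimes\hat\rho\,.
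\end{equation}
The second term of \eqref{eq:H3} has zero expectation value in the ground state of $H^{(1)}$. For $t_+>0$, the energy per pair of sites is then
\begin{equation}
\frac{2(E-E^{(0)})}N=-\frac{t_+d}4\left(1-\frac{t_-^2}{4E_*^2}\right)-\frac{t_-^2d}{16E_*}\,.
\end{equation}
The singular values of $\mathsf M(0)$ and the mass derivative of this energy give \eqref{eq:masses}.

\end{document}
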